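\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\XA}{{}_X\mathcal A}
\newcommand{\ba}{{\bf a}}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof}\hspace*{3 mm}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\title{On the projections of the cuspidal edge:\\ simple germs, moduli and apparent contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularities of the projections of a cuspidal edge in $\R^3$, with no bound on their codimension.
We reduce their classification to that of maps of the plane with a marked critical curve.
The simple singularities consist of one stable germ and two infinite series, and every other finitely determined germ has modality at least four.
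We give a complete set of invariants for the non-simple singularity that occurs on a generic cuspidal edge, and obtain all the strata of its bifurcation set in closed form.
We also prove that the family of orthogonal projections is topologically equivalent there to an explicit model, determined by four curvatures of the surface.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification 57R45, 58K40, 53A05.}

\section{Introduction}\label{sec:intro}

A germ of a surface $M$ in $\R^3$ is a {\it cuspidal edge} if it is diffeomorphic to the image $X$ of $f(x,y)=(x,y^2,y^3)$. This is the most common singularity of wave fronts, caustics and tangent developables. The outline of such a surface has two parts: the image of its singular curve, which we call the {\it edge}, and the {\it proper apparent contour}, which comes from the regular points where the direction of view is tangent to $M$.

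Following the method of Bruce and West \cite{BW}, Oset Sinha and Tari \cite{OT} represented a projection of $M$ by a submersion $g:\R^3,0\to\R^2,0$, taken up to the group $\XA$ of changes of coordinates that preserve $X$. They classified the strata of codimension $\le 2$ (\cite[Theorem 4.4]{OT}). Their list consists of six germs without moduli, Types 1 to 6, and of the family
\begin{equation}\label{eq:old}
(v+au^2\pm u^4,\ w+uv+bu^3+c_4u^4+c_5u^5+c_6u^6),
\end{equation}
called Type 7. This family was found by computer, and its five parameters are required to avoid an unspecified algebraic set. They also described the bifurcations of the apparent contour, completely for Types 1 to 6 and in some cases for Type 7 (\cite[Theorem 4.5]{OT}). For Type 7 they computed most strata of the bifurcation set, but not that of the triple points. For related work see \cite{AO,OS} on functions on cuspidal surfaces and \cite{BK,YKO} on projections of the cross-cap.

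In \S\ref{sec:sub} we remove the bound on the codimension. We show that a finitely determined submersion $g$ is determined by the map $g\circ f$ of the plane together with its critical curve $y=0$ (Theorem \ref{theo:red}). The simple germs are exactly
$$
(u,v),\qquad (u,w+u^kv),\qquad (v+u^{2k+1},w+u^2),\qquad k\ge1,
$$
and all the other finitely determined germs have modality at least $4$ (Corollary \ref{cor:simple}). For Type 7 we give the conditions on the parameters explicitly and obtain a unique normal form (Theorem \ref{theo:seven}). It has four moduli, so one of the five parameters in \eqref{eq:old} is redundant.

In \S\ref{sec:contour} we determine the whole bifurcation set of Type 7 for generic moduli. It consists of $10$, $12$, $14$ or $16$ tangent curves (Theorem \ref{theo:bif}). The key observation is that the proper apparent contour is the discriminant of a family of plane cubics. A Type 7 germ has codimension at least $6$, so the two-parameter family of projections is never versal in the smooth sense. We prove that it is nevertheless topologically equivalent to a weighted homogeneous model (Theorem \ref{theo:top}).

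Some of the ideas we use are classical. The maps of the plane associated to the simple germs appear in the lists of Rieger \cite{R} and Rieger and Ruas \cite{RR}, and weighted homogeneous maps of the plane are studied in \cite{GM}. Multiples of the Euler field are used to remove moduli of plane curves in \cite{BGM}, and weighted vector fields are used to prove topological triviality in \cite{D88}.

We do not give normal forms for the non-simple germs with degenerate principal part, which do not occur on a generic cuspidal edge. Nor do we count the topological types of Type 7 families, although the bifurcation set of each generic one can be read from Table \ref{tab:bif}.

\section{Preliminaries}\label{sec:prel}

\subsection{Geometric cuspidal edge}

By \cite{MS}, a cuspidal edge can be parametrised, after an isometry of $\R^3$, by
\begin{equation}\label{eq:MS}
\textstyle
\phi=\left(x,\ \frac{a_{20}}2x^2+\frac12y^2+O(3),\
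\frac{b_{20}}2x^2+\frac{b_{30}}6x^3+\frac{b_{12}}2xy^2+\frac{b_{03}}6y^3+O(4)\right),
\end{equation}
with $\phi_y(x,0)\equiv0$ and $b_{03}\ne0$. At the origin, the {\it tangential direction} is $(1,0,0)$ and the {\it tangent cone} is the plane $w=0$, where $(u,v,w)$ are the coordinates of $\R^3$. The coefficients are the singular curvature $\kappa_s=a_{20}$, the limiting normal curvature $\kappa_n=b_{20}$, the cuspidal curvature $\kappa_c=b_{03}$, the cusp-directional torsion $\kappa_t=b_{12}$ and the edge inflectional curvature $\kappa_i=b_{30}$. We can write $\phi=\Psi\circ f$ with $\Psi$ a diffeomorphism. The submersion associated to a linear projection $\Pi$ is $\Pi\circ\Psi$.

\subsection{Classification tools}

All germs are $C^\infty$. We denote by $\E_n$ the ring of germs of functions on $\R^n,0$ and by $(p,q)$ the coordinates in the target plane. The surface $X$ has equation $H=w^2-v^3=0$, and the module $\Theta(X)$ of vector fields tangent to it is generated by
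$$
\xi_1=\partial_u,\qquad \xi_2=2v\partial_v+3w\partial_w,\qquad \xi_3=2w\partial_v+3v^2\partial_w
$$
(\cite[Proposition 3.1]{OT}). Submersions $g,g':\R^3,0\to\R^2,0$ are {\it equivalent} ($\XA$-equivalent) if $g'=\tau\circ g\circ\Phi$ for diffeomorphisms $\tau$ and $\Phi$ with $\Phi(X)=X$. We put
$$
N(g)=\E_3^2/(\Theta(X){\cdot}g+g^*\E_2^2),\qquad d_e(g)=\dim_\R N(g).
$$
A finitely determined germ is {\it simple} if a neighbourhood of its jets meets only finitely many orbits. We use the following results.

\begin{itemize}
\item The group $\XA$ is a geometric subgroup in the sense of Damon \cite{D84}. Thus $g$ is finitely determined if and only if $d_e(g)<\infty$, and an unfolding is versal if and only if its initial speeds span $N(g)$. The same holds for multi-germs.
\item If a polynomial germ $\R^2,0\to\R^2,0$ is finitely $\mathcal A$-determined, its complexification is stable away from the origin (the Mather--Gaffney criterion, see \cite{W}). In particular, its critical curve is reduced and is mapped injectively.
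\item A corank one germ of the plane with multiplicity $2$ is a fold. If it has multiplicity $3$ (resp. $4$) and its Jacobian is a regular function, it is a cusp (resp. a swallowtail). If it has multiplicity $3$ and its Jacobian is a Morse function, it is a lips or a beaks (\cite{R,S}).
\item Folds, cusps and transverse pairs of folds are $\mathcal A$-stable. The following have $\mathcal A_e$-codimension $1$: lips, beaks, swallowtails, two folds with two-point contact, a cusp with a fold transverse to its limiting tangent, and three pairwise transverse folds (\cite{OA}).
\end{itemize}

\section{Submersions on a cuspidal edge}\label{sec:sub}

\subsection{Reduction to maps of the plane}

Throughout, $h=g\circ f$ and $h'=g'\circ f$. By Whitney's theorem on even functions,
$$
f^*\E_3=\E_X:=\{\varphi\in\E_2:\varphi_y(x,0)\equiv0\}.
$$
The kernel of $f^*$ is $H\E_3$. Indeed, the remainder of an element of the kernel on division by $H$ has the form $A(u,v)+wB(u,v)$, with $A=B=0$ for $v\ge0$. Since $H\ge|v|^3$ for $v\le0$, the quotients $A/H$ and $B/H$ are smooth.

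We say that a diffeomorphism or a vector field of the $(x,y)$-plane is {\it adapted} if its first component is in $\E_X$ and its second is in $y\E_2$. We put
$$
T(h)=\{dh(\xi)-\eta\circ h:\ \xi\mbox{ adapted},\ \eta\in\E_2^2\}.
$$

\begin{lem}\label{lem:adapted}
Two submersions $g,g'$ are equivalent if and only if $h'=\tau\circ h\circ\sigma$ for diffeomorphisms $\tau,\sigma$ with $\sigma$ adapted. Moreover, $N(g)\cong\E_X^2/T(h)$.
\end{lem}

\begin{proof}
Let $\Phi=(U,V,W)$ preserve $X$. It preserves the $u$-axis, so $V\circ f=y^2\alpha_1$ and $W\circ f=y^2\alpha_2$, with $\alpha_2^2=y^2\alpha_1^3$. Hence $\alpha_2=y\alpha_3$ with $\alpha_3^2=\alpha_1^3$, and $W_v(0)=0$. As $d\Phi(0)$ is invertible, $U_u(0)\ne0$ and $\alpha_1(0)=V_v(0)\ne0$. Then $\sigma=(U\circ f,\,y\alpha_3/\alpha_1)$ is an adapted diffeomorphism and $\Phi\circ f=f\circ\sigma$.

Conversely, if $\sigma$ is adapted, the components of $f\circ\sigma$ are in $\E_X$, so $f\circ\sigma=\Phi\circ f$ for some $\Phi$. The matrix $d\Phi(0)$ is triangular with non-zero diagonal, and $\Phi(X)=X$. It remains to show that submersions which agree on $X$ are equivalent. Write $g'=g+H\rho$. Each $g_t=g+tH\rho$ is a submersion, so we can solve $dg_t(\zeta_t)=-\rho$. The flow of $H\zeta_t$ fixes $X$ and trivialises $g_t$.

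Finally, $H\E_3^2\subset\Theta(X){\cdot}g$ because $g$ is a submersion. The fields $\xi_1,\xi_2,\xi_3$ lift to $\partial_x$, $y\partial_y$, $y^2\partial_y$, and these generate the adapted fields over $\E_X$.
\end{proof}

The Jacobian of $h$ is divisible by $y$, and the quotient defines the {\it proper contour generator}. Let $\iota(g)$ be its intersection number with $y=0$. Thus $\iota(g)$ is the order of $\det(A,B)$, where $A=h_x(x,0)$ and $B=h_{yy}(x,0)$. It is an invariant of $g$ by Lemma \ref{lem:adapted}.

\begin{theo}\label{theo:red}
{\rm (i)} A submersion $g$ is finitely $\XA$-determined if and only if $h$ is finitely $\mathcal A$-determined. In that case $\iota(g)$ is finite and
$$d_e(g)=d_e(h,\mathcal A)-\iota(g).$$

{\rm (ii)} If $\iota(g)$ is finite, a submersion $g'$ is equivalent to $g$ if and only if $h'$ is $\mathcal A$-equivalent to $h$ by a diffeomorphism of the source that preserves the $x$-axis.
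\end{theo}

\begin{proof}
(i) The map $\E_2^2\to\E_1^2$, $\theta\mapsto\theta_y(x,0)$, is surjective with kernel $\E_X^2$. It sends $\alpha_1h_x+\alpha_2h_y+\eta\circ h$ to $(\alpha_1)_y(x,0)A+\alpha_2(x,0)B$. If $\iota(g)$ is finite, this vanishes only when $\alpha_1\partial_x+\alpha_2\partial_y$ is adapted. We then have an exact sequence
$$
0\to N(g)\to\E_2^2/L_e\mathcal A{\cdot}h\to\E_1^2/\E_1\{A,B\}\to0,
$$
whose last term has dimension $\iota(g)$.

If $\iota(g)=\infty$, the last term is still a quotient of the middle one, so $h$ is not finitely determined. Nor is $g$. Indeed, for $g+(su^n,tu^nv)$ the coefficient of $st$ in $\det(A,B)$ is $2nx^{2n-1}$, so there are perturbations of $g$ of arbitrarily high order with $\iota$ finite.

(ii) Let $h'=\tau\circ h\circ\sigma$ with $\sigma_2\in y\E_2$. Differentiating with respect to $y$ along $y=0$ gives $(\sigma_1)_y(x,0)\,A(\sigma_1(x,0))=0$. As $A$ does not vanish on a punctured neighbourhood of $0$, $\sigma$ is adapted. Now apply Lemma \ref{lem:adapted}.
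\end{proof}

The exact sequence holds also for multi-germs, with one summand in the last term for each point on the edge.

\subsection{The two series}

Give $x,y$ positive weights, let $h_0\in\E_X^2$ be weighted homogeneous, and give $p,q$ the weights of its components. A map $\theta\in\E_X^2$ has {\it weight} $n$ if its components have weights $n+{\rm wt}\,p$ and $n+{\rm wt}\,q$. We denote by $F^n$ the space of maps whose terms all have weight $\ge n$, and by $E$ and $E'$ the Euler fields of the source and the target.

\begin{lem}\label{lem:weights}
Let $h\in h_0+F^1$ and let $\vartheta$ have weight $n$. Suppose that either

{\rm (a)} $\vartheta\in T(h_0)$, or

{\rm (b)} $h\in h_0+\theta+F^{l+1}$, where $\theta$ has weight $l\ge1$, and $\vartheta$ is a scalar multiple of $(\mu\circ h_0)\theta$ for a monomial $\mu(p,q)$.

\noindent
Then $\vartheta\in T(h)+F^{n+1}$. If $n\ge1$, and $\mu\ne1$ in case {\rm (b)}, then $h$ is equivalent to a germ in $h+\vartheta+F^{n+1}$.

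If $h$ is a finite map and a finite-dimensional graded space $V$ spans each weight modulo terms of types {\rm (a)} and {\rm (b)}, then $V$ spans $N(g)$.
\end{lem}

\begin{proof}
In case (a) write $\vartheta=dh_0(\xi)-\eta\circ h_0$ with $\xi,\eta$ of weight $n$. In case (b) take a suitable multiple of $(\xi,\eta)=((\mu\circ h)E,\mu E')$, and note that $dh(E)-E'\circ h\in l\theta+F^{l+1}$. In both cases $dh(\xi)-\eta\circ h\in\vartheta+F^{n+1}$.

If $\xi,\eta$ have positive weight, their flows are the identity up to terms of higher weight. Hence the derivative of $e^{-t\eta}\circ h\circ e^{t\xi}$ is in $\vartheta+F^{n+1}$ for all $t$, and we take $t=1$.

For the last statement, $N=N(g)$ is a finitely generated $\E_2$-module by the preparation theorem. The space $V$ spans $N/\mathcal M_2^jN$ for all $j$, where $\mathcal M_2$ is the maximal ideal. By Nakayama's lemma $\mathcal M_2^jN=0$ for large $j$.
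\end{proof}

If $\ker dg(0)$ is the tangential direction, a linear change in the target gives $j^1g=(v,w)$. We call $g$ {\it inflectional} if, in addition, its second component has no term in $u^2$. For a projection of \eqref{eq:MS}, this means that the direction is tangential and $\kappa_n=0$.

\begin{theo}\label{theo:series}
Every finitely determined submersion that is not inflectional is equivalent to exactly one of the germs in {\rm Table \ref{tab:simple}}.
\end{theo}

\begin{table}[ht]
\caption{The simple germs ($k\ge1$).}\label{tab:simple}
\begin{center}
\begin{tabular}{lcll}
\hline
Normal form & $d_e$ & Basis of $N(g)$ & Types in \cite{OT}\\
\hline
$(u,v)$ & $0$ & & 1\\
$(u,w+u^kv)$ & $k-1$ & $(0,u^iv)$, $0\le i\le k-2$ & 2, 3, 4 ($k=1,2,3$)\\
$(v+u^{2k+1},w+u^2)$ & $k$ & $(u^{2i+1},0)$, $0\le i\le k-1$ & 5, 6 ($k=1,2$)\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
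The position of $\ker dg(0)$ is an invariant, and we consider its three possibilities.

\smallskip
$\bullet$ {\it The kernel is transverse to the tangent cone.} Then $\iota(g)=0$ and $h$ is a fold with critical set $y=0$. By Theorem \ref{theo:red}, $g$ is equivalent to $(u,v)$ and is stable.

\smallskip
$\bullet$ {\it The kernel is in the tangent cone and is not tangential.} We can take $h=(x,h_2)$ with $h_2(0,y)$ of order $3$. By the versality of $Y^3+\lambda_1Y+\lambda_0$, there is a coordinate $Y(x,y)$ in which $h_2$ is a monic cubic polynomial with coefficients in $\E_1$. We replace $Y$ by $Y-Y(x,0)$. The linear term then vanishes, and we remove the constant term in the target. This gives $h=(x,Y^3+\varphi(x)Y^2)$.

The order $k$ of $\varphi$ is $\iota(g)$. When it is finite we can make $\varphi=x^k$, changing the sign of $Y$ if necessary. Then $h$ is $\mathcal A$-equivalent to $(x,y^3-x^{2k}y)$, which has $\mathcal A_e$-codimension $2k-1$ (\cite{R}), so $d_e(g)=k-1$. The first component of any map can be removed using $h_x$. Also $T(h)$ contains $(0,\varphi)$ for all $\varphi$ in $y^2(3y+2x^k)\E_2+\E_1+x^{k-1}y^2\E_1$. This gives the stated basis.

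\smallskip
$\bullet$ {\it The kernel is tangential.} As $g$ is not inflectional, we can take $j^2h=(y^2,x^2)$. Apply Lemma \ref{lem:weights} with equal weights and $h_0=(y^2,x^2)$. The only monomials outside $T(h_0)$ are $(x^j,0)$ and $(0,y^j)$ with $j$ odd. So, up to any given order, $h=(y^2+\alpha_1(x),x^2+\alpha_2(y))$ with $\alpha_1,\alpha_2$ odd. If $\alpha_1=0$ at every order, then $g$ is not finitely determined, as the edge of this normal form is mapped two-to-one. Otherwise we can take $\alpha_1=x^{2k+1}+\cdots$.

Now give $x,y$ the weights $2,2k+1$, and let $h_0=(y^2+x^{2k+1},x^2)$. Then $T(h_0)$ contains successively
$$
(y^2\varphi,0),\quad (x^i,0)\ \ (i\mbox{ even or }i>2k),\quad (0,xy^2\varphi),\quad (0,x^i),\quad (0,y^{2j}),
$$
for all $\varphi\in\E_2$. The remaining monomials are the $(x^{2i+1},0)$ with $i<k$, which have negative weight, and the $(0,y^{2j+3})$ with $j\ge0$. Hence $h$ is equivalent to $h_0+s\theta$ plus terms of higher weight, with $\theta=(0,y^3)$. We have $s\ne0$ because $g$ is a submersion, and a weighted scaling gives $s=1$.

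Since $(p\circ h_0)^j\theta\equiv(0,y^{2j+3})$ modulo $T(h_0)$, Lemma \ref{lem:weights} shows that the $(x^{2i+1},0)$ with $i<k$ span $N(g)$. It also removes all the terms after $\theta$, up to any order. So $g$ is finitely determined and has the stated normal form. The spanning set is independent because it is so in the $\mathcal A_e$-normal space of the curve $h(x,0)=(x^{2k+1},x^2)$.
\end{proof}

\subsection{Inflectional germs}

From now on $x,y$ have weight $1$, so $u,v,w$ have weights $1,2,3$ and $p,q$ have weights $2,3$. An inflectional germ has the form $g_0+{}$terms of positive weight, with {\it principal part} $g_0=(v+au^2,w+b'uv+bu^3)$. We write $h_0=g_0\circ f$.

\begin{lem}\label{lem:six}
An inflectional germ has $d_e(g)\ge6$. If it has no terms of weight $1$, then $d_e(g)\ge7$.
\end{lem}

\begin{proof}
We have $\dim\E_X^2/F^4=16+22=38$. The image of $T(h)$ in this quotient is that of the pairs $(\xi,\eta)$ of weight $\le3$, which form a space of dimension $21+12=33$. The pair $((q\circ h_0)E,qE')$ is mapped to zero. If $h\in h_0+F^2$, so is $((p\circ h_0)E,pE')$.
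\end{proof}

When $b'\ne0$ we rescale $u$ to get
\begin{equation}\label{eq:g0}
g_0=(v+au^2,\ w+uv+bu^3).
\end{equation}
We put
$$
\begin{array}{c}
e=a-b,\qquad \beta=3b-2a,\qquad \delta=a^3+e^2,\\[3pt]
D=9a^2+8a-12b,\qquad \Gamma=(a+3b)^2\beta-27a^3b,
\end{array}
$$
and call $(a,b)$ {\it non-degenerate} if
\begin{equation}\label{eq:nondeg}
ab\,(27b+4)\,\beta\,\delta\,D\,\Gamma\ne0.
\end{equation}
The Jacobian of $h_0$ is $-2yS_0$, with $S_0=\beta x^2-3axy+y^2$. Let $y_1,y_2\in\mathbb C$ be the roots of $S_0(1,y)$, let $y_0=0$, and put $z_i=(1,y_i)$ and $(p_i,q_i)=h_0(z_i)$. If $(\theta_1,\theta_2)$ is the part of weight $1$ of $h$, we define
$$
\Lambda(g)=\det\left(p_i\theta_2(z_i)-\tfrac32q_i\theta_1(z_i),\ \ q_i^2,\ \ p_i^3\right)_{i=0,1,2}.
$$
Finally, let $K=\beta^2u^3+(\beta-9a^2)uv+3aw$, so that $K\circ f=(\beta x+3ay)S_0$.

\begin{theo}\label{theo:seven}
The germ \eqref{eq:g0} is finitely determined if and only if $(a,b)$ is non-degenerate. Suppose that this holds and that $g$ has principal part $g_0$.

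{\rm (i)} We have $6\le d_e(g)\le d_e(g_0)=12$, and $g$ is equivalent to a germ
$$
g_0+\left(0,\ cu^3v+du^2w+K(s_1u+s_3u^3+s_4u^4+s_5u^5+s_6u^6+s_8u^8)\right).
$$

{\rm (ii)} We have $d_e(g)=6$ if and only if $\Lambda(g)\ne0$. In that case $g$ is determined by its terms of weight $\le2$, and is equivalent to
\begin{equation}\label{eq:seven}
(v+au^2,\ w+uv+bu^3+uK+cu^3v+du^2w).
\end{equation}

{\rm (iii)} Two germs \eqref{eq:seven} are equivalent only if they have the same $(a,b,c,d)$.
\end{theo}

\begin{proof}
We have $(p_0,q_0)=(a,b)$, $y_1+y_2=3a$, $y_1y_2=\beta$ and $(y_1-y_2)^2=D$. For $i=1,2$ we have $p_i=y_i^2+a$ and $q_i=(y_i+\frac23)p_i$. It follows that
$$
p_1p_2=9\delta,\qquad q_1q_2=(27b+4)\delta.
$$
When $a\delta\ne0$, the $i$th critical line is mapped into the curve $q^2=\gamma_ip^3$, where $\gamma_i=q_i^2/p_i^3$. Substitution gives $9a^3p_1(\gamma_0-\gamma_1)=y_1^3((a+3b)y_2-3a^2)$ and
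$$
\gamma_1-\gamma_2=\frac{(y_1-y_2)^3}{27\delta},\qquad
(\gamma_0-\gamma_1)(\gamma_0-\gamma_2)=\frac{\beta^3\Gamma}{729a^6\delta}.
$$
Thus \eqref{eq:nondeg} says that the $p_i$ and $q_i$ are non-zero and the $\gamma_i$ are distinct. If it fails, the complex critical curve of $h_0$ is not reduced or is not mapped injectively, so $g_0$ is not finitely determined.

Assume now that \eqref{eq:nondeg} holds. Then $h_0$ is a finite map, since a line mapped to the origin would be critical. Let $N_n$ be the part of weight $n$ of $\E_X^2/T(h_0)$. As $a\ne0$, the part of negative weight has basis $(0,x),(0,x^2)$. For $\theta=(\theta_1,\theta_2)$ of weight $n\ge0$, put
$$
\nu(\theta)=\left(\frac{\theta_2(z_i)}{q_i}-\frac32\,\frac{\theta_1(z_i)}{p_i}\right)_{i=0,1,2}\in\mathbb C^3.
$$
We complexify for the linear algebra that follows. The map $\nu$ is surjective, as we see from $(0,x^{n+3})$, $(0,x^{n+1}y^2)$ and $(0,x^ny^3)$. It vanishes on $dh_0(\xi)$, because the image of $dh_0$ at $z_i$ is spanned by $(2p_i,3q_i)$. The maps of weight $n$ in $\E_X^2$ form a space of dimension $2n+5$. The adapted fields of weight $n$ form a space of dimension $2n+2$, on which $dh_0$ is injective. Hence $\ker\nu$ consists exactly of the maps $dh_0(\xi)$.

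The target fields of weight $n$ are sent by $\nu$ onto the span of the vectors
$$
(p_i^jq_i^k)_{i=0,1,2},\qquad 2j+3k=n,\quad j,k\ge-1.
$$
Consecutive vectors differ by the factor $(\gamma_i)$. By Vandermonde's determinant, $r$ of them span a space of dimension $\min(r,3)$, which does not contain $(1,0,0)$ when $r\le2$. Here $r=1$ for $n=0,2$, $r=2$ for $n=1,3,4,5,6,8$, and $r\ge3$ otherwise. Therefore:

\begin{itemize}
\item $\dim N_0=\dim N_2=2$, and $(0,u^3v),(0,u^2w)$ give a basis of $N_2$, since their images span $0\oplus\mathbb C^2$;
\item for $n=1,3,4,5,6,8$, $\dim N_n=1$, and $N_n$ is generated by any $\theta$ for which $\nu(\theta)$ is a non-zero multiple of $(1,0,0)$, such as $(0,u^nK)$;
\item $N_n=0$ for $n=7$ and for $n\ge9$.
\end{itemize}

The total dimension is $2+4+6=12$. Statement (i) follows from Lemmas \ref{lem:weights} and \ref{lem:six}.

The class of the terms of weight $1$ vanishes in $N_1$ exactly when $\Lambda(g)=0$. In that case $s_1=0$, and $d_e(g)\ge7$ by Lemma \ref{lem:six}. Otherwise a weighted scaling gives $s_1=1$. Put $\theta=(0,uK)\circ f$. For $\mu=1,p,q,p^2,pq,p^2q$, the map $(\mu\circ h_0)\theta$ generates $N_1,N_3,N_4,N_5,N_6,N_8$ respectively. By Lemma \ref{lem:weights}(b), $d_e(g)\le6$ and all the terms of weight $\ge3$ can be removed. This proves (ii).

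For (iii), let $\tau\circ h=h'\circ\sigma$ with $\sigma$ adapted. Comparing orders shows that $\tau_2$ has no linear term in $p$, and $d\sigma(0)$ is diagonal. The terms $y^3+xy^2$ force $d\sigma(0)=\alpha\,{\rm Id}$, and then $(a,b)=(a',b')$. In weight $1$ we get $(\alpha-1)\theta\in T(h_0)$, so $\alpha=1$. The parts $\xi,\eta$ of weight $1$ of $\sigma,\tau$ now satisfy $dh_0(\xi)=\eta\circ h_0$. The fields $q\partial_p$ and $p^2\partial_q$ have independent images under $\nu$, so $\eta=0$ and then $\xi=0$. In weight $2$ we conclude that $h-h'$ has zero class in $N_2$, that is, $(c,d)=(c',d')$.
\end{proof}

\begin{cor}\label{cor:simple}
The simple germs are exactly those in {\rm Table \ref{tab:simple}}, and they include all the germs with $d_e\le5$. Every other finitely determined submersion has modality at least $4$, and the germs \eqref{eq:seven} have modality $4$.
\end{cor}

\begin{proof}
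Inflectional jets form a closed subset of the jets of submersions, and $d_e$ is upper semicontinuous. So the germs in Table \ref{tab:simple} are simple. The orbits of the germs \eqref{eq:seven} form an open and dense subset of the inflectional jets of any high order. By Theorem \ref{theo:seven}(iii), any neighbourhood of an inflectional jet therefore contains a four-parameter family of inequivalent germs. Near a germ \eqref{eq:seven} there are only simple orbits and orbits of the form \eqref{eq:seven}. The statement on $d_e$ follows from Lemma \ref{lem:six}.
\end{proof}

\begin{rem}{\rm
For \eqref{eq:old} we have $\Lambda=c_4\det(p_i,q_i^2,p_i^3)$. This determinant is not identically zero: at $(a,b)=(1,\frac43)$ the points $(p_i,q_i)$ are $(1,\frac43)$, $(2,\frac{10}3)$, $(5,\frac{40}3)$. So, for generic values of the parameters, the term $c_6u^6$, which has weight $3$, can be removed.
}\end{rem}

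\section{Apparent contour of a cuspidal edge}\label{sec:contour}

\subsection{The bifurcation set of Type 7}

Let $\ba=(a_1,a_2)$. The {\it model family} is $g_\ba=g_0+(0,a_2u^2+a_1u)$, that is,
\begin{equation}\label{eq:model}
h_\ba(x,y)=(y^2+ax^2,\ y^3+xy^2+bx^3+a_2x^2+a_1x).
\end{equation}
It is weighted homogeneous when $a_1,a_2$ have weights $2,1$. Its {\it bifurcation set} consists of the $\ba$ for which $g_\ba$ has an unstable germ or multi-germ on $X$. We shall need the polynomials
$$
\begin{array}{c}
P_1(m)=m^3+3am+2e,\qquad P_2(m)=m^3+m^2+b,\\[3pt]
P_3(m)=m^4+6am^2+8em-3a^2.
\end{array}
$$
They satisfy
\begin{equation}\label{eq:P}
2P_2=(m^2+a)(3m+2)-P_1,\qquad P_3=4mP_1-3(m^2+a)^2,\qquad P_3'=4P_1.
\end{equation}

Suppose that $(a,b)$ is non-degenerate and $e\ne0$. The discriminant of $P_1$ is $-108\delta$ and that of $P_2$ is $-b(27b+4)$. By \eqref{eq:P}, the critical values of $P_3$ at real points are negative, so $P_3$ has exactly two real roots, both simple. Also $m^2+a\ne0$ at the roots of $P_1P_2P_3$, since $P_1'=3(m^2+a)$. Finally, $P_2(-(a+3b)/3a)=-\Gamma/27a^3\ne0$. Hence all the numbers $\lambda$ in Table \ref{tab:bif} are finite. We call such a pair $(a,b)$ {\it regular} if these numbers are pairwise distinct.

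\begin{table}[ht]
\caption{The strata $a_1=\lambda a_2^2$. There is one value of $\lambda$ for each real root $m$. ``Double point'' refers to the image of the edge.}\label{tab:bif}
\begin{center}
{\small
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{rlcl}
\hline
&Singularity&$\lambda$&Condition\\
\hline
1&Type 5&$0$&\\
2&Type 3&$1/\beta$&\\
3&Lips ($D<0$), beaks ($D>0$)&$-4/D$&\\
4&Swallowtail&$\dfrac{2(3m^3-2a)}{9(m^2+a)^3}$&$P_1(m)=0$\\
5&Triple point&$\dfrac{3b-4a}{9\delta}$&$\delta<0$\\
6&Double point $+$ fold&$-b/\delta$&$\delta>0$\\
7&Double point $+$ Type 2&$-b/e^2$&\\
8&Type 2 $+$ fold&$\dfrac{2(3m^3-3am-2a)}{9m^2(m^2+a)^2}$&$P_1(m)=0$\\
9&Tacnode (edge and fold)&$\dfrac{m^2}{(m^2+a)(3am+a+3b)}$&$P_2(m)=0$\\
10&Cusp $+$ edge&$\dfrac{8m(3(m^2-a)^2-8am)}{9(m^2+a)^4}$&$P_3(m)=0$\\[6pt]
\hline
\end{tabular}}
\end{center}
\end{table}

\begin{lem}\label{lem:regular}
The regular pairs form an open semi-algebraic set that contains the complement of an algebraic curve.
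\end{lem}

\begin{proof}
It is enough to show that the $19$ values given by all the rows and all the complex roots are distinct algebraic functions of $(a,b)$. The six rational ones clearly are.

Each $P_j$ is irreducible over $\mathbb C(a,b)$, being linear in $b$ with coprime coefficients. So the values in one row are conjugate, and each occurs the same number of times. At a generic point of $\delta=0$ we have $P_1=(m-\mu)^2(m+2\mu)$ and $P_3=(m-\mu)^3(m+3\mu)$, with $\mu^2=-a$. Near such a point exactly one value in row 4 and one in row 10 stay bounded. Exactly one value in row 8 is unbounded near a generic point of $e=0$, and exactly one in row 9 near a generic point of $\Gamma=0$. Hence the values within each row are distinct.

Two sets of conjugates are equal or disjoint. Row 10 has four values, and rows 4, 8 and 9 are distinguished by their poles along $e=0$ and $\Gamma=0$.
\end{proof}

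\begin{theo}\label{theo:bif}
Let $(a,b)$ be regular. The bifurcation set of the model family is the union of the curves $a_1=\lambda a_2^2$ in {\rm Table \ref{tab:bif}}. Their number is
\begin{center}
\begin{tabular}{l|cc}
&$b\notin[-\frac4{27},0]$&$b\in(-\frac4{27},0)$\\
\hline
$\delta>0$&$10$&$12$\\
$\delta<0$&$14$&$16$
\end{tabular}
\end{center}
For $\ba\ne0$ on one of these curves, $g_\ba$ is unstable over exactly one point of the plane. The singularity there is the one named in the table, has codimension $1$, and is versally unfolded by the family. For $\ba=0$, $g_\ba$ is stable away from the origin.
\end{theo}

\begin{proof}
For $\ba=0$ the real critical lines are fold lines with disjoint images away from the origin, and $\iota=0$ along the edge, by the proof of Theorem \ref{theo:seven}. So let $\ba\ne0$. The Jacobian of $h=h_\ba$ is $-2yS$, where
$$
S=a_1+2a_2x+\beta x^2-3axy+y^2.
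$$
Fix a point $(p,q)$. The fibre of $g_\ba$ over it is the curve $(u,Q(u),C(u))$, with
$$
Q=p-au^2,\qquad C=eu^3-a_2u^2-(p+a_1)u+q.
$$
Consider the cubic curve $\mathcal C$ defined by
$$
F(x,y)=y^3-3Q(x)y+2C(x)=2(q-h_2)-(3y+2x)(p-h_1).
$$
We have $F_y=3(h_1-p)$, and $F_x=-2S$ where $F_y=0$. Hence {\it the singular points of $\mathcal C$ are the points of $h^{-1}(p,q)$ on the proper contour generator}. The other critical points of the fibre lie on the edge.

The slopes of the asymptotes of $\mathcal C$ are the three distinct roots of $P_1$. A triple point of $\mathcal C$ would have $F_{yy}=F_{xy}=F_{xx}=F_x=0$, which forces $\ba=0$. So $\mathcal C$ is smooth, or irreducible with one node or cusp, or a line and a conic with two nodes or a tacnode, or a triangle. At an edge point $(x_0,0)$ of the fibre we have $F(x_0,y)=y^3$. So {\it every edge point of the fibre lies on all the components of $\mathcal C$}.

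Below we find the values of $\ba$ for which each degeneracy occurs. By regularity, no two of them occur for the same $\ba$, and we use this without further comment.

\medskip
\noindent{\it Germs on the edge}\\
The point $(x_0,0)$ is of Type 1 if $S(x_0,0)\ne0$. If $S(x_0,0)=0$ and $x_0\ne0$, it is a node of $\mathcal C$ and the kernel of $dg_\ba$ is not tangential. By the proof of Theorem \ref{theo:series}, it is of Type 2 or 3 according as $x_0$ is a simple or a double root of $S(x,0)$. This gives row 2.

If $S(x_0,0)=x_0=0$, then $a_1=0$ and $a_2\ne0$. The germ is not inflectional and $h(x,0)$ is an ordinary cusp, so we have Type 5 and row 1. Here $\mathcal C$ is a cuspidal cubic and the fibre has no other critical point.

\medskip
\noindent{\it Germs off the edge}\\
Here $h$ has corank one, $F_{yy}\ne0$, and the local algebra of $h$ is defined by $(F,F_y)$. So a node, a cusp or a tacnode of $\mathcal C$ is a point of multiplicity $2$, $3$ or $4$ of $h$. The function $S$ has a single critical point, which is non-degenerate and is off the edge if it lies on $S=0$. It lies on $S=0$ exactly when $Da_1=-4a_2^2$. This gives row 3.

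If $\mathcal C$ has a tacnode, it contains a real line $y=mx+k$. Substituting in $F$ gives
$$
P_1(m)=0,\qquad a_2=\tfrac32(m^2+a)k,\qquad p+a_1=\tfrac32m(k^2-p),
$$
and determines $q$. The singular points on the line are given by $(mx+k)^2+ax^2=p$. They coincide exactly when $p=ak^2/(m^2+a)$, and then $a_1=k^2(\frac32m^3-a)/(m^2+a)$. This gives row 4. All the other critical points off the edge are folds or cusps.

\medskip
\noindent{\it Multi-germs with no point on the edge}\\
These consist of two or three nodes of a reducible cubic. The tangent to the proper contour at $h(x,y)$ is along $h_y/y=(2,3y+2x)$. The line through two nodes is a component of $\mathcal C$, and its slope is not $-\frac23$ because $P_1(-\frac23)=-\frac2{27}(27b+4)$. So the folds are pairwise transverse, and two of them form a stable bi-germ.

Three real nodes occur exactly when $F=\prod_{i=1}^3(y-m_ix-k_i)$ with real factors, where the $m_i$ are the roots of $P_1$. This requires $\delta<0$. The absence of terms in $y^2$ and $xy$ means that $\sum k_i=\sum m_ik_i=0$, that is, $k_i=\sigma/P_1'(m_i)$ for some $\sigma$. We have
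$$
\textstyle\prod P_1'(m_i)=108\delta,\qquad \sum P_1'(m_i)=-9a,\qquad \sum m_iP_1'(m_i)=-18e.
$$
The coefficients of $x^2$, $y$ and $x$ now give
$$
\sigma=2a_2,\qquad p=\frac{a\,a_2^2}{9\delta},\qquad p+a_1=-\frac{e\,a_2^2}{3\delta}.
$$
This is row 5.

\medskip
\noindent{\it Multi-germs with two points on the edge}\\
The points are $(\pm x_0,0)$, with $x_0\ne0$, $p=ax_0^2$, $a_1=-bx_0^2$ and $q=a_2x_0^2$. The two branches of the image of the edge are transverse, as the determinant of their tangent vectors is $8abx_0^3$.

Here $C=QL$ with $L=(a_2-ex)/a$, so $C^2-Q^3=Q^2(L^2-Q)$. A critical point of the fibre off the edge corresponds to a double root of $L^2-Q$ at which $Q\ne0$, and is a fold. A double root exists exactly when $\delta x_0^2=a_2^2$, and at this root $L=a^2a_2/\delta\ne0$. This gives row 6. The case where an edge point is singular on $\mathcal C$ is included in the next step.

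\medskip
\noindent{\it Multi-germs with an edge point and another point on $S=0$}\\
Let the points be $(x_0,0)$ and $z=(x,y)$. Then $x\ne x_0$, and we put $y=m(x-x_0)$ and $x-x_0=-2a\sigma$, with $\sigma\ne0$. The equation $h_1(z)=h_1(x_0,0)$ becomes
$$
x_0=(m^2+a)\sigma,\qquad x=(m^2-a)\sigma,\qquad y=-2am\sigma.
$$
The equations $(h_2(z)-h_2(x_0,0))/(x-x_0)=0$ and $S(z)=0$ are linear in $\ba$, with determinant $x-x_0$. Their solution is $a_1=R_1(m)\sigma^2$, $a_2=R_2(m)\sigma$, where
$$
\begin{array}{l}
R_1=-2am^5+(3b-4a)m^4+2a^2m^3-2abm^2-a^2b,\\[2pt]
R_2=am^3+3em^2-3a^2m-ae.
\end{array}
$$
Expanding, we obtain
\begin{gather}
S(x_0,0)=-2a^2\sigma^2P_1(m),\qquad (F_{xx}F_{yy}-F_{xy}^2)(z)=12a^2\sigma^2P_3(m),\label{eq:id1}\\
R_1'R_2-2R_1R_2'=2a^2P_2P_3.\label{eq:id2}
\end{gather}
Reducing modulo the $P_j$ gives the following values.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ll}
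&R_2&R_1\\
\hline
m=0&-ae&-a^2b\\
P_1=0&-\frac32m(m^2+a)^2&\frac12(m^2+a)^2(3m^3-3am-2a)\\
P_2=0&-(m^2+a)(3am+a+3b)&-m^2R_2\\
P_3=0&-\frac3{8m}(m^2+a)^3&\frac1{8m}(m^2+a)^2(3(m^2-a)^2-8am)
\end{array}
$$
In each case $R_2\ne0$, and the values of $R_1/R_2^2$ are those in rows 7 to 10.

The elimination above used only invertible operations. So the intersection number of the two image branches is the local multiplicity of the map $(m,\sigma)\mapsto(R_1\sigma^2,R_2\sigma)$. By \eqref{eq:id2}, it is $1$ if $P_2P_3(m)\ne0$, and $2$ at a simple root of $P_2P_3$. Together with \eqref{eq:id1}, this gives the following cases.

\begin{itemize}
\item If $m=0$, then $z$ is an edge point of Type 2, $(x_0,0)$ is of Type 1, and the branches are transverse (row 7).
\item If $P_1(m)=0$, then $(x_0,0)$ is of Type 2 and $z$ is a transverse fold (row 8).
\item If $P_2(m)=0$, then $(x_0,0)$ is of Type 1 and $z$ is a fold, with two-point contact (row 9).
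\item If $P_3(m)=0$, then $(x_0,0)$ is of Type 1 and $z$ is a cusp whose limiting tangent is transverse to the image of the edge (row 10).
\item Otherwise $(x_0,0)$ is of Type 1 and $z$ is a transverse fold.
\end{itemize}

If $\mathcal C$ is reducible, it has exactly two nodes and every edge point is one of them, so the fibre has no third critical point. If it is irreducible, a third critical point is a second edge point. We are then in row 6, where the three branches are pairwise transverse. This exhausts the multi-germs. Note that $a_2\ne0$ in all ten rows, and that $a_2$ and the entry of the table determine $(p,q)$.

\medskip
\noindent{\it Codimension}\\
Types 3 and 5 have codimension $1$ and Type 2 is stable. If all the edge points of a multi-germ are of Type 1, its codimension is the $\mathcal A_e$-codimension of $h$, by Theorem \ref{theo:red}. This settles all the cases except rows 7 and 8.

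In these rows, choose coordinates in which the Type 2 germ is $(x,y^3+xy^2)$, and let $\varphi=0$ be the image of the other critical curve. By transversality $\varphi_p(0)\ne0$. As Type 2 is stable, the normal space is the quotient of $\E_2$ by $\varphi$ and the functions $\eta\varphi$, where $\eta$ runs over the fields that lift to adapted fields. All such $\eta$ vanish at the origin. One of them is $\eta=(27q-2p^3)\partial_p+6p^2q\partial_q$, whose lift has second component $y(4x^2-3xy-9y^2)$. Since $\varphi$ and $\eta\varphi$ generate $\mathcal M_2$, the codimension is $1$.

\medskip
\noindent{\it Versality}\\
Let $a_2\ne0$. The differential $dg_\ba$ sends $\partial_v,\partial_w$ to $(1,u),(0,1)$. In this frame, the quotient of $\E_3^2/\Theta(X){\cdot}g_\ba$ by the maximal ideal of the target, for any multi-germ over $(p,q)$, is a quotient of $\R[u]^2/\langle r_1,r_2,r_3\rangle$, where
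$$
r_1=(Q',C'),\qquad r_2=(2Q,3C),\qquad r_3=(2C,3Q^2).
$$
Give $(A,B)\in\R[u]^2$ the degree $\max(\deg A-2,\deg B-3)$. Then $r_1$ and $r_3$ have degrees $-1$ and $1$. Their leading coefficients $(-2a,3e)$ and $(2e,3a^2)$ are independent because $\delta\ne0$. The element $u(ur_1-r_2)$ has degree $0$ and leading coefficient $(0,a_2)$. Hence the quotient is spanned by $(1,0),(0,1),(0,u),(0,u^2)$.

By the preparation theorem, $\partial g_\ba/\partial a_1$ and $\partial g_\ba/\partial a_2$ generate the normal space as an $\E_2$-module. When this space has dimension $1$ they span it.
\end{proof}

\begin{rem}{\rm
The strata in Table \ref{tab:bif} were all considered in \cite{OT}, and rows 1, 2, 3, 6 and 7 are the formulae found there. Row 5 is the stratum that was not computed. Row 9 gives three tacnode curves exactly when $-\frac4{27}<b<0$, which corrects the condition $b<-\frac4{27}$ in the arXiv version of \cite{OT}.
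}\end{rem}

\subsection{Orthogonal projections of a geometric cuspidal edge}

We say that two families $h(x,y,\ba)$ are {\it topologically equivalent} if the maps $(h,\ba)$ are conjugate by germs of homeomorphisms with the following properties. They cover a homeomorphism of the $\ba$-plane, preserve the edge and the critical set, and are diffeomorphisms outside $\ba=0$. Such an equivalence matches the images of the edge, the proper apparent contours and the bifurcation sets.

\begin{theo}\label{theo:top}
Let $M$ be a cuspidal edge with $\kappa_n=0$ and $\kappa_t\ne0$ at the origin, and put
\begin{equation}\label{eq:ab}
a=\frac{\kappa_s\kappa_c^2}{9\kappa_t^2},\qquad b=\frac{\kappa_i\kappa_c^2}{27\kappa_t^3}.
\end{equation}
Suppose that $(a,b)$ is regular and $a\ne3b$.

{\rm (i)} Near the tangential direction, the family of orthogonal projections of $M$ is topologically equivalent to the model family \eqref{eq:model}.

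{\rm (ii)} In suitable coordinates on $S^2$, its bifurcation set consists of the smooth curves $a_1=\lambda a_2^2+O(a_2^3)$, with $\lambda$ as in {\rm Table \ref{tab:bif}}.

{\rm (iii)} Its topological type depends only on the connected component of $(a,b)$ in the set of regular pairs. In particular, there are finitely many types.
\end{theo}

\begin{proof}
Up to a linear change in the target, the projection of \eqref{eq:MS} along $(1,s_1,s_2)$ is $(\phi_2-s_1x,\phi_3-s_2x)$. Replace $x$ by $b_{03}x/3b_{12}$ and rescale $p,q,s_1,s_2$. With $s_1,s_2$ of weights $1,2$, the terms of lowest weight become
$$
(y^2+ax^2-s_1x,\ y^3+xy^2+bx^3-s_2x),
$$
with $a,b$ as in \eqref{eq:ab}. Put $s=s_1/2a$ and replace $x$ by $x+s$. Subtract $s$ times the first component from the second, and translate in the target. We obtain \eqref{eq:model} with $a_2=(3b-a)s$ and $a_1=3bs^2-s_2$, which are coordinates since $a\ne3b$. So the family of projections $h$ is the model family plus terms of higher weight.

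Denote the weighted action of $t\in\R^*$ by a dot, and put $h^t(Z)=t^{-1}\cdot h(t\cdot Z)$, where $Z=(x,y,\ba)$. This extends smoothly to $t=0$, where it is the model family, and it is a rescaling of $h$ for $t\ne0$. It is weighted homogeneous in $(Z,t)$ if $t$ has weight $-1$. We trivialise it by solving
\begin{equation}\label{eq:hom}
\partial_th^t+dh^t(\xi)+\zeta_1\partial_{a_1}h^t+\zeta_2\partial_{a_2}h^t=\eta\circ h^t
\end{equation}
for $\zeta(\ba,t)$, $\eta(p,q,\ba,t)$ and an adapted field $\xi(x,y,\ba,t)$. Equation \eqref{eq:hom} involves no derivatives of the unknowns. So a solution on a slice transverse to the action of $\R_{>0}$ extends to a homogeneous solution. Put
$$
\rho=(a_1^2+a_2^4)^{1/4},\qquad R=(p^6+q^4+\rho^{12})^{1/12}.
$$

We first construct $\zeta$. The circle $\rho=1$ meets the bifurcation set of $h^0$ in finitely many points. At each of them there is a single unstable multi-germ, and it is versally unfolded (Theorem \ref{theo:bif}). By the preparation theorem, \eqref{eq:hom} has a smooth solution near this multi-germ for small $t$. Choose a smooth $\zeta$ on $\{\rho=1\}$, for small $t$, which agrees with these solutions near those points. Extend it homogeneously, with $\zeta=0$ at $\ba=0$.

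Next we solve \eqref{eq:hom}, with this $\zeta$, near the fibre over each point of $\{R=1,\,t=0\}$. If the multi-germ there is unstable, then $\ba\ne0$ and we use the homogeneous extension of the solution just found. If it is stable, each of $\partial_th^t$, $\partial_{a_1}h^t$, $\partial_{a_2}h^t$ has the form $\eta\circ h^t-dh^t(\xi)$ with smooth $\xi,\eta$, and we combine these with coefficients $1,\zeta_1,\zeta_2$. The set $\{R=1\}$ is compact, and the map $(h^0,\ba)$ is proper since it is homogeneous and vanishes only at the origin. So a partition of unity on $\{R=1\}$, pulled back to the source, gives a solution over $\{R=1\}$ for small $t$. We extend it homogeneously, and by zero where $R=0$.

The resulting fields are continuous. They are smooth on each of the sets $\{\ba\ne0\}$, $\{\ba=0,R\ne0\}$ and $\{R=0\}$ of the target, and on their preimages. By homogeneity, the derivatives of $\log\rho$ and $\log R$ along them are bounded near the origin. Hence no integral curve passes from one of these sets to another, and the integral curves are unique. The flows are therefore continuous. They are smooth on each of the three sets, and they preserve $y=0$. They give a topological equivalence between $h^0$ and $h^t$ for small $t$, which proves (i).

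Near $(a_1,a_2,t)=(\lambda,1,0)$, the union of the bifurcation sets of the $h^t$ is swept out from the parabola by the smooth field $\partial_t+\zeta$. So it meets $a_2=1$ in a smooth curve $a_1=\lambda(t)$, with $\lambda(0)=\lambda$. For $h$ this is the curve $(a_1,a_2)=(t^2\lambda(t),t)$, which proves (ii).

For (iii), let $h^t$ be the model family along a smooth path of regular pairs $(a(t),b(t))$. It is homogeneous when $t$ has weight $0$, and the same construction shows that it is locally topologically trivial. A semi-algebraic set has finitely many components.
\end{proof}

We finish by stating the geometric meaning of the classification. For the germs of codimension $\le2$ in (i) and (ii), see \cite[Proposition 4.7]{OT}.

\begin{prop}
Let ${\bf v}$ be a direction in the tangent cone to $M$ at a point of the edge, and let $g$ be the submersion associated to the projection along ${\bf v}$.

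{\rm (i)} If ${\bf v}$ is not tangential, $g$ is equivalent to $(u,w+u^kv)$ if and only if the proper contour generator has $k$-point contact with the edge in the source.

{\rm (ii)} If ${\bf v}$ is tangential and $\kappa_n\ne0$, $g$ is equivalent to $(v+u^{2k+1},w+u^2)$ if and only if the projection of the edge is $\mathcal A$-equivalent to $(x^2,x^{2k+1})$.

{\rm (iii)} If ${\bf v}$ is tangential and $\kappa_n=0$, then $d_e(g)\ge6$. For a generic cuspidal edge, at every such point $g$ is equivalent to \eqref{eq:seven} with $a,b$ as in \eqref{eq:ab}, and {\rm Theorem \ref{theo:top}} applies.
\end{prop}

\begin{proof}
Statements (i) and (ii) follow from the proof of Theorem \ref{theo:series}, and the bound in (iii) is Lemma \ref{lem:six}. Consider the jets of \eqref{eq:MS} with $\kappa_n=0$ for which $\kappa_t=0$, or $(a,b)$ is not regular, or $a=3b$, or $\Lambda=0$. By Lemma \ref{lem:regular}, and since $\Lambda$ is a non-zero linear form in the terms of weight $1$, they form a semi-algebraic set of codimension at least $2$. The edge has dimension $1$, so by transversality (as in \cite{BW,OT}) a generic cuspidal edge avoids this set.
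\end{proof}

\end{document}
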